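\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\def\PP{\mathbb P}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\kk{\mathbf k}
\def\bv{\mathbf v}
\def\cO{\mathcal O}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\fH{\mathfrak H}
\def\Hilb{\operatorname{Hilb}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\ord{\operatorname{ord}}
\def\area{\operatorname{area}}

\title[Disconnected logarithmic Hilbert schemes]
{Disconnected logarithmic Hilbert schemes\\ of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Hartshorne's connectedness theorem fails for the logarithmic Hilbert scheme of $\PP^n$ relative to its toric boundary. For every $n\ge 3$ the moduli stacks of logarithmic curves can have arbitrarily many connected components, while for $n=2$ they are irreducible. In $\PP^3$, where these are the moduli spaces of logarithmic Donaldson--Thomas theory, the Hilbert polynomial of a plane septic gives at least $25$ connected components.
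\end{abstract}

\maketitle

\section{Introduction}

Logarithmic Hilbert schemes compactify the space of subschemes transverse to a divisor, by expanding the ambient variety whenever a subscheme loses its transversality. They were constructed for a smooth divisor by Li and Wu \cite{LW}, for curves and a normal crossing divisor by Maulik and Ranganathan \cite{MR}, and in general by Kennedy-Hunt and Ranganathan \cite{KH,KHR}. The basic global fact about the classical Hilbert scheme of $\PP^n$ is Hartshorne's theorem that it is connected once the Hilbert polynomial is fixed \cite{Ha}. In this paper, we decide whether the same holds for the logarithmic Hilbert scheme of $\PP^n$ relative to its $n+1$ coordinate hyperplanes.

We only need subschemes of dimension at most one. Let $X$ be a smooth projective toric variety with cocharacter lattice $N$. A rational piecewise linear graph $\Gamma\subset N_\RR$ determines an expansion $X_\Gamma$ of $X$. It has a toric component $X_w$ for each vertex $w$, and a divisor $D_e$ for each edge $e$. (The construction is recalled in the next section.)

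\begin{defi}\label{def-curve}
A logarithmic curve is a closed subscheme $Z\subset X_\Gamma$ such that
\begin{enumerate}
\item $Z$ is proper, has dimension at most one, and meets every $X_w$ and every $D_e$;
\item $\operatorname{Tor}_1^{\cO_{X_\Gamma}}(\cO_Z,\cO_{D_e})=0$ for every edge $e$.
\end{enumerate}
\end{defi}

We denote by $\fH^{d,g}(\PP^n)$ the logarithmic Hilbert scheme of curves of degree $d$ with $\chi(\cO_Z)=1-g$. It is a proper Deligne--Mumford stack. Its construction involves polyhedral choices, and our results hold for all such choices. We write $\Hilb^{d,g}(\PP^n)$ for the classical Hilbert scheme. The two share an open subscheme, which parameterizes the subschemes of $\PP^n$ transverse to the boundary.

\begin{theo}\label{main}
The stack $\fH^{d,g}(\PP^2)$ is irreducible or empty. For every $n\ge 3$, the number of connected components of $\fH^{d,g}(\PP^n)$ is unbounded as $d$ and $g$ vary.
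\end{theo}

The extra components occur even when the classical Hilbert scheme is smooth and irreducible. For instance, $\Hilb^{7,15}(\PP^3)$ parameterizes plane septics. They also occur when the classical Hilbert scheme is empty, so the bound $g\le\binom{d-1}{2}$ of \cite{Ha} fails for logarithmic curves.

\begin{theo}\label{examples}
{\rm (1)} The stack $\fH^{7,15}(\PP^3)$ has at least $25$ connected components.

{\rm (2)} For every $l$ there are $d,g$ such that $\Hilb^{d,g}(\PP^3)\ne\emptyset$ and $\fH^{d,g}(\PP^3)$ has at least $l$ connected components which contain no transverse subscheme of $\PP^3$.

{\rm (3)} Let $n\ge 3$, let $d\ge 5$ be odd, and let $g=\binom{d-1}{2}+\frac12(n-2)(d-3)$. Then $\fH^{d,g}(\PP^n)$ has at least $(n+1)!$ connected components.
\end{theo}

The components are produced by a criterion valid on any smooth projective toric variety (Theorem \ref{component}). The curves they parameterize consist of a rational curve with several plane curves of positive genus attached; we call the latter tails. Each tail lies over a two-dimensional cone of the fan. There is a character of the torus which is constant on the tail and unramified on the adjacent rational component, and this prevents the node between them from being smoothed. The main point is that the obstruction survives every degeneration of the tail, including the non-reduced ones.

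\medskip
\noindent{\bf Comments}.
The obstruction to smoothing a contracted curve of positive genus is well known for stable maps. It appears in genus one in the work of Vakil \cite{Va}, and in Speyer's well-spacedness condition \cite{Sp}; for higher genus see Ekholm and Shende \cite{ES}, and Rezaee and Swaminathan \cite{RS}. Proposition \ref{bridge} is a version of this obstruction for the tails used here.

Bertrand, Brugall\'e and L\'opez de Medrano \cite{BBL} constructed tropical curves whose genus exceeds the bound for plane curves. The idea of gaining genus by placing plane tropical curves in several different planes appears there. Here such a graph must in addition carry a transverse subscheme, all of whose deformations can be controlled.

Santos \cite{Sa} found disconnected toric Hilbert schemes, which are a different moduli problem. For the related moduli of broken linear spaces, Keel and Tevelev \cite{KT} found extra irreducible components. On the positive side, logarithmic Hilbert schemes of points on curves are described by Arena and Song \cite{AS}, and logarithmic linear systems on toric surfaces by Kennedy-Hunt \cite{KH2}. The case $n=2$ of Theorem \ref{main} uses the same toric smoothing as the latter, and is included to show that the bound $n\ge3$ is sharp.

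We do not know whether Theorem \ref{examples}(2) holds for $n\ge 4$.

\section{The stack of logarithmic curves}

The ground field $\kk$ is algebraically closed of characteristic zero. Statements about a single curve will also be used over algebraically closed extensions of $\kk$. Let $X$ be a smooth projective toric variety with torus $T$ and fan $\Sigma$ in $N_\RR$. Let $M$ be the dual of $N$, and let $z^\mu$ be the character attached to $\mu\in M$.

\subsection{The expansions $X_\Gamma$}

By a graph we mean a finite rational polyhedral complex $\Gamma\subset N_\RR$ of dimension at most one, whose unbounded edges point in the directions of rays of $\Sigma$. Unbounded edges are called legs. For an edge $e$ with vertex $w$, let $v_{w,e}\in N$ be the primitive vector pointing from $w$ along $e$.

Let $X_w$ be the toric variety whose fan consists of the origin and the rays through the $v_{w,e}$. Its boundary is a disjoint union of divisors $D_e$, where $D_e$ is the torus with cocharacter lattice $N/\ZZ v_{w,e}$. The expansion $X_\Gamma$ is obtained by gluing the $X_w$ along the divisors of the bounded edges.

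Let $Z\subset X_\Gamma$ be a logarithmic curve. Condition (2) of Definition \ref{def-curve} is the normality condition of Li and Wu. By \cite[\S3.1]{LW}, it says that $Z$ is flat along $D_e$ over the transverse curve, which is $\{xy=0\}$ for a bounded edge and $\mathbb A^1$ for a leg. Hence $Z_w=Z\cap X_w$ has no associated point on $D_e$. The scheme $Z\cap D_e$ is proper and affine, so it is finite. Its length $m_e$ is the weight of $e$. Since the divisor of a character has degree zero on $Z_w$,
\begin{equation}\label{balance}
\sum_{e\ni w}m_e\,v_{w,e}=0.
\end{equation}
For $X=\PP^n$, the total weight of the legs in each of the $n+1$ directions is the degree.

For a set $A$ of vertices, put $X_A=\bigcup_{w\in A}X_w$. We call $Z_A=Z\cap X_A$ a \emph{piece} of $Z$. Its graph $\Gamma_A$ consists of $A$ and the edges meeting $A$. An edge with two vertices in $A$ is \emph{inner}. An edge with exactly one vertex $w$ in $A$ is an \emph{end}, of direction $v_{w,e}$. By the flatness above, there is an exact sequence
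\begin{equation}\label{glue}
0\longrightarrow \cO_{Z_A}\longrightarrow \bigoplus_{w\in A}\cO_{Z_w}\longrightarrow\bigoplus_{e\ \text{inner}}\cO_{Z\cap D_e}\longrightarrow 0.
\end{equation}

A piece is \emph{pure} if it has no isolated or embedded points. At a bivalent vertex we have $X_w\cong D_e\times\PP^1$. In this case $Z_w$ is called a \emph{tube} if it is the product of a finite subscheme of $D_e$ with $\PP^1$.

\subsection{The stack $\fH(X)$}\label{stack}

A toric family of expansions is given by the following data. We have a strictly convex rational cone $\kappa$ spanning $L_\RR$, where $L$ is a lattice. For each vertex $w$ of a graph $\Gamma$ we have a linear map $w\colon L\to N$. For $u$ in the interior $\kappa^\circ$, the points $w(u)$ are the vertices of a graph $\Gamma_u$ with the same combinatorial structure and edge directions as $\Gamma$. The closed cones swept out by the cells of $\Gamma_u$, together with their faces, form a fan in $N_\RR\times\kappa$. This fan defines a flat toric morphism
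$$\cY_\kappa\longrightarrow U_\kappa=\Spec\kk[Q],\qquad Q=\kappa^\vee\cap L^\vee,$$
whose fiber over the closed orbit is $X_\Gamma$. Let $T_\kappa$ be the torus of $U_\kappa$.

We denote by $\fH(X)$ the logarithmic Hilbert scheme of curves, with $\chi(\cO_Z)$ and the total weight of the legs in each direction fixed. We use the following facts from its construction.

\begin{theo}[{\cite{MR}; in arbitrary dimension, \cite{KH,KHR}}]\label{found}
The Deligne--Mumford stack $\fH(X)$ is of finite type, and has the following properties.
\begin{enumerate}
\item Every point has an \'etale neighborhood which is an open substack of $[\Hilb(\cY_\kappa/U_\kappa)/T_\kappa]$, for some toric family of expansions. The point corresponds to a logarithmic curve in the fiber over the closed orbit.
\item Every logarithmic curve whose graph has no bivalent vertex, and each of whose cells lies in a cone of $\Sigma$, occurs as a point, possibly after edges are subdivided and tubes inserted.
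\end{enumerate}
\end{theo}

In (1), the Hilbert scheme parameterizes proper subschemes, and we have removed from the expansion the strata which the curve does not meet. The points lying over the open orbits of the $U_\kappa$ are the transverse subschemes of $X$ itself.

\subsection{Decomposition of families}\label{families}

Let $R$ be a complete discrete valuation ring over $\kk$ with algebraically closed residue field and uniformizer $\pi$. By Theorem \ref{found}, a morphism $\Spec R\to\fH(X)$ gives a closed subscheme
$$\cZ\subset\cY=\cY_\kappa\times_{U_\kappa}\Spec R,$$
flat and proper over $R$. Write $t^q$ for the characters of $T_\kappa$. For $0\ne q\in Q$, the image of $t^q$ in $R$ lies in the maximal ideal. We denote the special fiber of $\cZ$ by $Z\subset X_\Gamma$, and the geometric generic fiber by $Z'\subset X_{\Gamma'}$.

We describe the charts of $\cY$. Put $z_w^\mu=z^\mu\, t^{-\mu\circ w}$. The chart of a vertex $w$ is the torus over $R$ with characters $z^\mu_w$. For a bounded edge $e$ from $w$ to $w'$, we have $w'-w=\ell_e\,v_{w,e}$ with $0\ne\ell_e\in Q$. Let $\tau_e\in R$ be the image of $t^{\ell_e}$, and choose $\lambda\in M$ with $\lambda(v_{w,e})=1$. The chart of $e$ is
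\begin{equation}\label{chart}
D_e\times\Spec R[x,y]/(xy-\tau_e),\qquad x=z_w^{\lambda},\quad y=z_{w'}^{-\lambda}.
\end{equation}
The chart of a leg is $D_e\times\Spec R[x]$.

The generic point of $\Spec R$ maps to the orbit of a face of $\kappa$. If $u_0$ is in the relative interior of this face, then $\Gamma'=\Gamma_{u_0}$. Letting $u$ tend to $u_0$, we obtain a surjection
$$\rho\colon\Gamma\longrightarrow\Gamma'.$$
It contracts the bounded edges with $\tau_e\ne0$, and maps every other edge onto an edge of the same direction. Note that $\rho$ may also identify vertices which are not joined by contracted edges.

\begin{lemm}\label{decomp}
{\rm (1)} At the points of $Z\cap D_e$, the scheme $\cZ$ is flat over the second factor of the chart of $e$. It is \'etale over it if $m_e=1$.

{\rm (2)} The weight of an edge of $\Gamma'$ is the sum of the weights of the edges mapped onto it.

{\rm (3)} Let $A'$ be a set of vertices of $\Gamma'$, and let $A$ be the set of all vertices mapped into $A'$. There is a closed subscheme $\cZ_A\subset\cZ$, flat over $R$, with special fiber $Z_A$ and geometric generic fiber $Z'_{A'}$.
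\end{lemm}

\begin{proof}
The flatness in (1) holds on the special fiber, so it holds by the fiberwise criterion. If $m_e=1$, the fiber over the origin is a reduced point.

Let $e'$ be an edge of $\Gamma'$. The closure of $D_{e'}$ in $\cY$ meets only the charts of the edges mapped onto $e'$. In these it is $\{x=y=0\}$, or $\{x=0\}$ for a leg. Its intersection with $\cZ$ is proper, and is flat over $R$ by (1). Comparing the lengths of its fibers gives (2).

For (3), let $\cY_A$ be the closure of $X_{A'}$. It contains the charts of the vertices, inner edges and legs of $\Gamma_A$. A bounded end $e$ has $\tau_e=0$, and $\cY_A$ meets its chart in one of the two branches. It misses all other charts. By (1), $\cZ_A=\cZ\cap\cY_A$ is flat along its special fiber. Being proper, it is flat.
\end{proof}

\section{Lines and tails}

We study the two kinds of pieces from which our curves are assembled.

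\subsection{Numerical constraints}

Given a piece, we prolong each bounded end of $\Gamma_A$ to a ray. The resulting \emph{prolonged graph} maps to $N_\RR$, not necessarily injectively. Let $v_e$ denote either primitive vector along an edge $e$.

\begin{lemm}\label{flux}
Let $\mu\in M_\RR$, and let $s\in\RR$ not be a value of $\mu$ on $A$. The sum of $m_e|\mu(v_e)|$ over the edges of the prolonged graph which meet $\{\mu=s\}$ equals
$$\tfrac12\sum_{e\ \mathrm{end}}m_e|\mu(v_e)|.$$
In particular, every edge of $\Gamma_A$ is parallel to the span of the ends.
\end{lemm}

\begin{proof}
By \eqref{balance}, the sum does not change when $s$ passes a vertex. Take the average of its values for $s\gg0$ and $s\ll0$.
\end{proof}

\begin{lemm}\label{line}
Let $v_1,\dots,v_r\in N$, $r\ge3$, have sum zero, and suppose that $v_1,\dots,v_{r-1}$ are part of a basis of $N$. Let $Z_A$ be a piece with connected graph and exactly $r$ ends, of weight one and of directions $v_1,\dots,v_r$. Then:
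\begin{enumerate}
\item $\Gamma_A$ is a tree, and all its weights are one;
\item the edges at a vertex have directions $v_I=\sum_{i\in I}v_i$, where $I$ runs through the partition of the ends determined by that vertex;
\item $\chi(\cO_{Z_A})\ge1$, with equality if and only if $Z_A$ is pure. In that case every $Z_w$ is isomorphic to $\PP^1$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $i\ne j$, choose $\mu_{ij}\in M$ equal to $1$ on $v_i$, to $-1$ on $v_j$, and to $0$ on the other $v_l$. Every edge is parallel to the span of the $v_l$, so some $\mu_{ij}$ is non-constant on it. For this $\mu_{ij}$ the sum in Lemma \ref{flux} is $1$. Hence the edge has weight one. It lies on no cycle, because a cycle would cross the same level twice. This proves (1), and (2) follows by summing \eqref{balance} over subtrees.

Let $C$ be an irreducible curve in $Z_w$. It meets the boundary of $X_w$, and $\sum_e(C\cdot D_e)v_{w,e}=0$. By (2), the only linear relation among the $v_{w,e}$ is that their sum is zero. Thus $C\cdot D_e>0$ for all $e\ni w$. As the weights are one, $C$ is unique and has multiplicity one. If $i,j$ lie in different parts of the partition, then $z^{\mu_{ij}}\colon C\to\PP^1$ is a morphism of degree one, hence an isomorphism. So $\chi(\cO_{Z_w})\ge1$, with equality if and only if $Z_w=C$. Now (3) follows from \eqref{glue}.
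\end{proof}

\begin{defi}
A line with ends $v_1,\dots,v_r$ is a pure piece as in Lemma \ref{line}.
\end{defi}

\subsection{Planar pieces}\label{planar}

Let $N'\subset N$ be a saturated sublattice of rank two. Suppose that all edges of $\Gamma_A$ are parallel to $N'_\RR$. For $\mu\in M$ vanishing on $N'$, the characters $z^\mu$ on the components glue to a regular function on $X_A$. We say that $Z_A$ is \emph{planar} if $\Gamma_A$ lies in a translate of $N'_\RR$ and all these functions are constant on the scheme $Z_A$.

Choosing a complement to $N'$, we view a planar piece as a subscheme of a two-dimensional expansion. Its ideal there is the product of the ideals of a Cartier divisor $E$ and a finite subscheme $W$. The latter lies in the open tori, and is empty if and only if the piece is pure.

Assume that the prolonged graph is embedded in the plane, and that its ends span the plane. Its edges then form a plane tropical curve. By \cite[\S\S3.1, 3.3]{MS}, this curve is the corner locus of
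$$p\longmapsto\min_{m}\bigl(\varphi(m)+m(p)\bigr).$$
Here $m$ runs through the lattice points of a lattice polygon $\Delta$, and $\varphi$ is a convex piecewise linear function on $\Delta$. The domains of linearity of $\varphi$ are lattice polygons $P_w$, one for each vertex $w$ of valence at least three. The sides of $P_w$ have inner normals $v_{w,e}$ and lattice lengths $m_e$. The sides of $\Delta$ are determined in the same way by the ends.

\begin{lemm}\label{plane}
In this situation, let $g(\Delta)$ be the number of interior lattice points of $\Delta$.
\begin{enumerate}
\item At each bivalent vertex $E_w$ is a tube. There is a Laurent polynomial $f=\sum_{m\in\Delta}c_mz^m$ such that, at each vertex of valence at least three, $E_w$ is defined by $\sum_{m\in P_w}c_mz^m$. The coefficients at the vertices of the $P_w$ are non-zero.
\item $\chi(\cO_{Z_A})=1-g(\Delta)+\operatorname{length}W$.
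\end{enumerate}
\end{lemm}

\begin{proof}
Let $f_w$ be an equation of $E_w$ in the torus. At a bivalent vertex its Newton polygon is a segment, so $E_w$ is a tube. At a vertex of higher valence, we may take its Newton polygon to be $P_w$.

If $P_w$ and $P_{w'}$ share a side, then the restrictions of $f_w$ and $f_{w'}$ to that side define the same subscheme of $D_e$, so they are proportional. Assign to each oriented side of the subdivision the ratio of the coefficients at its endpoints. This is a $\kk^*$-valued cellular cocycle on $\Delta$, and hence a coboundary. We can therefore rescale the $f_w$ to agree at all vertices of the subdivision. They then agree on all common sides, which proves (1).

By adjunction on a smooth toric compactification,
$$\chi(\cO_{E_w})=-\area(P_w)+\tfrac12\sum_{e\ni w}m_e,$$
where the area is read as zero at vertices of valence at most two. By \eqref{glue},
$$\chi(\cO_E)=-\area(\Delta)+\tfrac12\sum_{e\ \mathrm{end}}m_e,$$
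which is $1-g(\Delta)$ by Pick's formula. This gives (2).
\end{proof}

\subsection{The tails}

Let $\sigma\in\Sigma$ be a two-dimensional cone with primitive generators $e',e''$, and let
\begin{equation}\label{vab}
v=ae'+be'',\qquad a,b\ge2,\quad \gcd(a,b)=1.
\end{equation}
We say that a piece has \emph{shape $v$} if its graph is connected, one of its ends has weight one and direction $-v$, and all its other ends are legs of direction $e'$ or $e''$. By \eqref{balance}, these legs have total weights $a$ and $b$. By Lemma \ref{flux}, the graph lies in a plane parallel to $\sigma$.

Start from the end of direction $-v$ and pass through bivalent vertices. We move in the direction $v$, until we reach a vertex of valence at least three. We call this vertex the \emph{root}, and the chain of edges leading to it the \emph{stem}.

\begin{lemm}\label{position}
Let $Z_A$ have shape $v$ and root $w_0$. The complement of the stem in $\Gamma_A$ lies in $w_0+\sigma$. In particular, the prolonged graph is embedded.
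\end{lemm}

\begin{proof}
Choose $\mu$ with $\mu(e')=1$ and $\mu(e'')=0$. The sum in Lemma \ref{flux} is $a$. At every level below $\mu(w_0)$, the prolonged stem already contributes $a$, so no other edge crosses such a level. Each point off the stem is joined to $w_0$ by a path avoiding the edges of the stem. It therefore satisfies $\mu\ge\mu(w_0)$. The same argument applies with $e'$ and $e''$ exchanged.
\end{proof}

\begin{defi}
A tail for $v$ is a pure planar piece of shape $v$.
\end{defi}

Lemma \ref{plane} applies to every planar piece of shape $v$. The polygon $\Delta$ is the triangle with vertices $(0,0)$, $(b,0)$ and $(0,a)$. Thus
\begin{equation}\label{chitail}
\chi(\cO_{Z_A})\ge 1-\tfrac12(a-1)(b-1),
\end{equation}
with equality if and only if the piece is a tail.

A tail need not be reduced or irreducible. Nevertheless, the following always holds.

\begin{lemm}\label{sections}
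Let $E$ be a tail. Then $H^0(E,\cO_E)=\kk$. Suppose moreover that the end of direction $-v$ is attached at the root, and let $p\in E$ be the corresponding smooth point. Then $H^0(E,\cO_E(p))=\kk$.
\end{lemm}

We prove this in the Appendix.

\section{Components of the moduli stack}

\subsection{Curves of a given type}

\begin{defi}\label{type}
A type is a set $\bv=\{v_1,\dots,v_r\}\subset N$, $r\ge3$, such that
\begin{enumerate}
\item $\sum v_i=0$, and $v_1,\dots,v_{r-1}$ are part of a basis of $N$;
\item each $v_i=a_ie_i'+b_ie_i''$ is of the form \eqref{vab} in a two-dimensional cone $\sigma_i\in\Sigma$;
\item the span of $\bv$ meets the span of $\sigma_i$ only in $\RR v_i$;
\item for $i\ne j$ there is a $\mu\in M_\RR$ with $\mu\ge0$ on $\sigma_i$, $\mu\le 0$ on $\sigma_j$, $\mu(v_i)>0$, and $\mu(v_l)=0$ for $l\ne i,j$.
\end{enumerate}
\end{defi}

By (4), the cones $\sigma_i$ are distinct.

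\begin{defi}
A logarithmic curve $Z$ has type $\bv$ if its vertices can be partitioned into sets $A_0,\dots,A_r$ such that $Z_{A_0}$ is a line with ends $v_1,\dots,v_r$, and for $i\ge1$ the piece $Z_{A_i}$ is a tail for $v_i$ attached along the $i$-th end of the line.
\end{defi}

This property depends only on the corresponding point of $\fH(X)$. Indeed, it does not involve the lengths of the edges, and $T_\kappa$ only rescales the functions $z^\mu$ on a tail.

The $i$-th \emph{bridge} of such a curve is the chain of edges from the root of the $i$-th tail to the nearest vertex of the line of valence at least three. Its edges have weight one, and the components between them are tubes. We may move these tubes between the line and the tail, so the partition can be made to cut the bridge at any of its edges.

\begin{lemm}\label{exist}
For every type $\bv$ there is a point of type $\bv$ in the logarithmic Hilbert scheme. It satisfies $\chi(\cO_Z)=1-g(\bv)$, where
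$$g(\bv)=\tfrac12\sum_{i=1}^r(a_i-1)(b_i-1).$$
A logarithmic curve has at most one type.
\end{lemm}

\begin{proof}
Let $\Gamma$ have vertices $0,v_1,\dots,v_r$, bounded edges $[0,v_i]$, and legs from $v_i$ in the directions $e_i'$ and $e_i''$. This is an embedded graph, because the $\sigma_i$ are distinct. Choose distinct $s_1,\dots,s_r\in\kk$. The formula $z^\mu=\prod_i(s-s_i)^{\mu(v_i)}$ defines a map from $\PP^1$ to the component at $0$. It is a closed embedding, since $z^{\mu_{12}}$ has degree one, and it meets each boundary divisor in one reduced point.

In the component at $v_i$, consider the subtorus spanned by $\sigma_i$, with coordinates $x,y$ dual to $e_i',e_i''$. The closure of the curve $x^{b_i}+y^{a_i}+1=0$ meets the divisor of $[0,v_i]$ in one reduced point. We translate it by an element of $T$ so that this point lies on the central $\PP^1$. The union is a nodal logarithmic curve of type $\bv$. Inserting tubes does not change the type, so Theorem \ref{found}(2) gives the required point. The Euler characteristic follows from \eqref{glue} and \eqref{chitail}.

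For the last assertion, let $Z$ have type $\bv$, and cut its graph at a disconnecting bounded edge. Each side either contains two whole tails, or is contained in the union of one tail and its bridge. In the first case its legs have at least three directions. Hence the tails, extended along their bridges, are the maximal pieces which have a connected graph, exactly one bounded end, and legs in at most two directions. These pieces determine $\bv$.
\end{proof}

The main result of this section is the following.

\begin{theo}\label{component}
For every type $\bv$, the points of type $\bv$ form a union of connected components of $\fH(X)$.
\end{theo}

A subset of a noetherian stack which is stable under specialization and generization is a union of irreducible components, and so is its complement. Every specialization is realized over a ring $R$ as in \S\ref{families}. So, in the notation of that subsection, it suffices to show that $Z$ has type $\bv$ if and only if $Z'$ does. The next lemma is used in both directions.

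\begin{lemm}\label{transfer}
Let $A$ and $A'$ be as in Lemma \ref{decomp}(3), and suppose that $Z_A$ and $Z'_{A'}$ both have shape $v$. If one of them is a tail, then so is the other.
\end{lemm}

\begin{proof}
By Lemma \ref{sections}, one fiber of $\cZ_A$ has $h^0(\cO)=1$. By semicontinuity, the generic fiber has $h^0(\cO)=1$ in either case. So $H^0(\cZ_A,\cO)$ is a finite flat $R$-algebra of rank one, and equals $R$.

Let $\mu\in M$ vanish on $\sigma$. As $\Gamma_A$ is connected and parallel to $\sigma$, the monomial $z^\mu_w$ does not depend on $w\in A$. It is a regular function on $\cZ_A$, and hence lies in $R$. Thus both fibers are planar. They have the same Euler characteristic, so equality holds in \eqref{chitail} for both.
\end{proof}

\subsection{The closedness}

\begin{prop}\label{closed}
If $Z'$ has type $\bv$, then so does $Z$.
\end{prop}

\begin{proof}
Let $A_0',\dots,A_r'$ be the partition for $Z'$, and let $A_i$ be the set of vertices mapped into $A_i'$. The edge joining $A_0'$ to $A_i'$ has weight one. By Lemma \ref{decomp}(2), exactly one edge of $\Gamma$ is mapped onto it, and this edge has weight one. There are no other edges between different sets $A_i$. The legs of $\Gamma_{A_i}$ have the same directions as those of $\Gamma'_{A_i'}$.

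Each $\cZ_{A_i}$ is flat and proper over $R$, and its geometric generic fiber is connected by Lemmas \ref{line} and \ref{sections}. Hence $Z_{A_i}$ is connected, and so is its graph. For $i\ge1$, the piece $Z_{A_i}$ therefore has shape $v_i$, and it is a tail by Lemma \ref{transfer}. The piece $Z_{A_0}$ satisfies the hypotheses of Lemma \ref{line} and has Euler characteristic one, so it is a line.
\end{proof}

\subsection{The openness I}

We first show that a bridge cannot be smoothed.

\begin{prop}\label{bridge}
If $Z$ has type $\bv$, then every bridge has an edge $e$ with $\tau_e=0$.
\end{prop}

\begin{proof}
Consider the $i$-th bridge. Let $o$ be its endpoint on the line, and let $w$ be the root of the tail. Let $E$ be the tail cut at the last edge of the bridge, and let $p\in E$ be the corresponding point. Let $p_o\in Z_o\cong\PP^1$ be the point corresponding to the first edge. Suppose that the product $\tau=\prod\tau_e$ over the bridge is non-zero.

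\smallskip
\noindent{\bf Step 1}. {\sl There is a $\mu\in M$, vanishing on $\sigma_i$, such that $z^\mu|_{Z_o}$ is unramified at $p_o$.}

Besides the bridge, there are at least two edges at $o$. Their directions are the $v_I$, for a partition of $\{1,\dots,r\}\setminus\{i\}$. Choose $j$ and $l$ in different parts. The functional $\mu_{jl}$ vanishes on $v_i$. By Definition \ref{type}(3), its restriction to the span of $\bv$ extends to a rational functional vanishing on $\sigma_i$. Let $\mu\in M$ be a positive multiple of this extension. Then $z^\mu|_{Z_o}$ has exactly one zero and one pole, both different from $p_o$. In characteristic zero, such a function is unramified at $p_o$.

\smallskip
We put $z=z_o^\mu$. Since $\mu$ vanishes on $\sigma_i$, this is a regular function on all charts of the bridge and of the tail.

\smallskip
\noindent{\bf Step 2}. {\sl The expansion of $z$ along the bridge.}

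Let $C\subset Z$ be the union of the nodes and tubes of the bridge. It is a chain of rational curves, or a point. Choose $\lambda\in M$ with $\lambda(v_i)=1$, and put $x=z_o^\lambda$ and $y=z_w^{-\lambda}$, so that $xy=\tau$. The second factors of the charts \eqref{chart} of the bridge glue to a curve $\mathcal B$ over $R$. It has a proper birational morphism
$$\mathcal B\longrightarrow\Spec R[x,y]/(xy-\tau),$$
whose target is normal. By Lemma \ref{decomp}(1) and the description of the tubes, the projection from a neighborhood of $C$ in $\cZ$ to $\mathcal B$ is \'etale along $C$. It maps $C$ isomorphically onto the reduced fiber over the point $x=y=\pi=0$. By the theorem on formal functions, the ring of functions on the completion of $\cZ$ along $C$ is $R[[x,y]]/(xy-\tau)$. In this ring, we write
$$z=c+\sum_{j\ge1}\alpha_jx^j+\sum_{j\ge1}\beta_jy^j,\qquad c,\alpha_j,\beta_j\in R.$$
As $x$ is a local coordinate of $Z_o$ at $p_o$, Step 1 shows that $\alpha_1$ is a unit.

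\smallskip
\noindent{\bf Step 3}. {\sl The leading term of $z-c$ on the tail.}

The subscheme $E^\circ=E\setminus\{p\}$ is open in $Z$. Let $B$ be the ring of functions over $E^\circ$ on the $\pi$-adic completion of $\cZ$. By flatness,
$$B/\pi B\hookrightarrow H^0(E^\circ,\cO_E).$$
Reduce the completed local ring of $\cZ$ at $p$ modulo $\pi^m$, and invert $y$. The result is $(R/\pi^m)((y))$. We obtain a homomorphism of $R$-algebras
$$B\longrightarrow\varprojlim_m\,(R/\pi^m)((y)),$$
which reduces modulo $\pi$ to the Laurent expansion on $E$ at $p$. It sends
\begin{equation}\label{laurent}
z-c\longmapsto\sum_{j\ge1}\alpha_j\tau^jy^{-j}+\sum_{j\ge1}\beta_jy^j.
\end{equation}
The coefficient of $y^{-1}$ shows that $z-c$ is not divisible by $\pi\tau$ in $B$. So we can write $z-c=\pi^kh$, where $k\le\ord\tau$ and $h\in B$ has non-zero reduction $\bar h\in H^0(E^\circ,\cO_E)$.

For $j\ge2$ we have $\ord\tau^j>k$. By \eqref{laurent}, $\bar h$ has at most a simple pole at $p$, and its expansion there has no constant term. Lemma \ref{sections} shows that $\bar h$ is constant, and therefore zero. This is a contradiction.
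\end{proof}

\subsection{The openness II}

\begin{prop}\label{open}
If $Z$ has type $\bv$, then so does $Z'$.
\end{prop}

\begin{proof}
By Proposition \ref{bridge}, we can choose the partition $A_0,\dots,A_r$ so that the edge $\epsilon_i$ joining $A_0$ to $A_i$ has $\tau_{\epsilon_i}=0$. This means that $\ell_{\epsilon_i}(u_0)>0$. Let $w_i\in A_0$ be the vertex of $\epsilon_i$ on the line.

We claim that the sets $A_i'=\rho(A_i)$ are pairwise disjoint. Fix $i\ne j$ in $\{1,\dots,r\}$, and let $\mu$ be as in Definition \ref{type}(4). Then $\mu(v_j)=-\mu(v_i)<0$. Let $u\in\kappa^\circ$. By Lemma \ref{line}(2), $\mu$ increases along the path from $w_j$ to $w_i$, and is constant on the other inner edges of the line. Thus
$$\mu(w_j(u))\le\mu(w(u))\le\mu(w_i(u))\qquad\text{for }w\in A_0.$$
By Lemma \ref{position}, the vertices in $A_i$ lie in $w_i(u)+\ell_{\epsilon_i}(u)v_i+\sigma_i$, and similarly for $j$. Hence
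\begin{align*}
\mu(w(u))&\ge\mu(w_i(u))+\ell_{\epsilon_i}(u)\,\mu(v_i)\qquad\text{for }w\in A_i,\\
\mu(w(u))&\le\mu(w_j(u))-\ell_{\epsilon_j}(u)\,\mu(v_i)\qquad\text{for }w\in A_j.
\end{align*}
By continuity these inequalities hold at $u_0$, where the two lengths are positive. So $\mu$ separates $A_j'$, $A_0'$ and $A_i'$, which proves the claim.

It follows that $A_i$ is the set of all vertices mapped into $A_i'$. The graph $\Gamma'_{A_i'}$ is connected, being the image of $\Gamma_{A_i}$. By Lemma \ref{decomp}(2), the only edges between different sets $A'_i$ are the $\rho(\epsilon_i)$, and they have weight one. For $i\ge1$, the piece $Z'_{A_i'}$ therefore has shape $v_i$, and it is a tail by Lemma \ref{transfer}. By Lemma \ref{decomp}(3), the piece $Z'_{A_0'}$ has Euler characteristic one. It is a line by Lemma \ref{line}.
\end{proof}

Propositions \ref{closed} and \ref{open} prove Theorem \ref{component}.

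\section{The projective spaces}

\subsection{Types in $\PP^n$}

Let $n\ge3$. We write $N=\ZZ^{n+1}/\ZZ\mathbf 1$, where $\mathbf 1=e_0+\dots+e_n$ and the $e_k$ generate the rays of the fan. Let $d,b_1,\dots,b_{n-1}$ be integers such that
\begin{equation}\label{arith}
2\le b_k\le d-2,\qquad \gcd(b_k,d)=1,\qquad \gcd(d-b_k,\,b_l)=1\ \text{ for }k<l.
\end{equation}
Put $b_0=0$ and $b_n=d$. We define
\begin{equation}\label{path}
v_k=a_ke_{k-1}+b_ke_k,\qquad a_k=d-b_{k-1},\qquad 1\le k\le n.
\end{equation}

\begin{prop}\label{Pn}
The vectors \eqref{path} form a type. The curves of this type have degree $d$, and their genus is given by
\begin{equation}\label{genus}
2g=(d-1)(d-n)+\sum_{k=1}^{n-2}b_k(d-b_{k+1}).
\end{equation}
\end{prop}

\begin{proof}
We check the conditions of Definition \ref{type}. In $\ZZ^{n+1}$ we have $\sum v_k=d\,\mathbf 1$. For (1), it then suffices to show that $v_1,\dots,v_n,\mathbf 1$ span a space of dimension $n$ modulo every prime $p$. If $p\mid d$, then $v_1+\dots+v_k\equiv b_ke_k$ for $k<n$. So the span contains $e_1,\dots,e_{n-1}$ and $\mathbf 1$. If $p\nmid d$, let $k\ge0$ be the largest index with $p\mid b_k$. By \eqref{arith}, $p$ divides none of $a_1,\dots,a_k$. The maximal minor of $(v_1,\dots,v_n)$ which omits $e_k$ is $a_1\cdots a_k\,b_{k+1}\cdots b_n$, and this is prime to $p$.

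Condition (2) is contained in \eqref{arith}.

For (3), there is a functional on $\RR^{n+1}$ which vanishes on every $v_k$ and on no $e_k$: its values on $e_0,e_1,\dots$ are determined successively by \eqref{path}. It vanishes on $\mathbf 1$. So no $e_k$ lies in the span of $\bv$ in $N_\RR$.

For (4), let $i<j$. Let $\mu^-$ be the functional which vanishes on $e_i,\dots,e_n$ and on $v_1,\dots,v_{i-1}$, with $\mu^-(v_i)=1$. Let $\mu^+$ be the functional which vanishes on $e_0,\dots,e_{j-1}$ and on $v_{j+1},\dots,v_n$, with $\mu^+(v_j)=1$. Then $\mu=\mu^--\mu^+$ is $1$ on $v_i$, is $-1$ on $v_j$, and vanishes on the other $v_l$. So it vanishes on $\mathbf 1$, and descends to $N_\RR$. Moreover
$$\mu(e_{i-1})=1/a_i,\qquad\mu(e_i)=\mu(e_{j-1})=0,\qquad \mu(e_j)=-1/b_j.$$
Thus $\mu$ works for the pair $(i,j)$, and $-\mu$ works for $(j,i)$.

The degree is $d$ because $\sum v_k=d\,\mathbf 1$. Finally,
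$$\sum_k(a_k+b_k)=(n+1)d,\qquad \sum_k a_kb_k=d^2+\sum_{k=1}^{n-2}b_k(d-b_{k+1}),$$
and \eqref{genus} follows from Lemma \ref{exist}.
\end{proof}

\subsection{Counting the components}

By Lemma \ref{exist} and Theorem \ref{component}, different types give disjoint non-empty unions of connected components. None of these contains a transverse subscheme of $\PP^n$, whose graph has only one vertex.

The symmetric group $S_{n+1}$ acts on the set of types. A non-trivial permutation fixing the type \eqref{path} must reverse the order of the coordinates, which requires $b_k=d-b_{n-k}$ for all $k$. If this fails, the orbit has $(n+1)!$ elements.

\begin{proof}[Proof of Theorem \ref{examples}]
For (1), take $n=3$, $d=7$ and $(b_1,b_2)=(2,4)$. The type is
$$v_1=7e_0+2e_1,\qquad v_2=5e_1+4e_2,\qquad v_3=3e_2+7e_3,$$
and the tails have genera $3$, $6$ and $6$. Its orbit gives $24$ components. A further component contains the transverse plane septics.

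For (2), let $m>l$ be odd. Let $d>2^m$ be an odd number divisible by every odd prime less than $2^m$. For $1\le j\le m-1$, take
$$b_1=2^j,\qquad b_2=d-2^{m-j}.$$
Suppose that a prime divides both $d-2^j$ and $d-2^{m-j}$. It is odd, and it divides the non-zero integer $2^j-2^{m-j}$. So it divides $d$, and hence $2^j$, which is absurd. Thus \eqref{arith} holds. All $m-1$ types have the same genus, given by
$$2g=(d-1)(d-3)+2^m\le(d-1)(d-2).$$
A plane curve of degree $d$ together with $\binom{d-1}{2}-g$ isolated points lies in $\Hilb^{d,g}(\PP^3)$.

For (3), take $b_1=\dots=b_{n-1}=2$. Then \eqref{arith} holds since $d$ is odd, and \eqref{genus} gives $2g=(d-1)(d-2)+(n-2)(d-3)$. The orbit of this type has $(n+1)!$ elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\ge3$]
The case $n=3$ follows from Theorem \ref{examples}(2). Let $n\ge4$, and let $d$ be a large prime. Every sequence of primes $b_1,\dots,b_{n-1}$ in the interval $(d/2,\,d-2]$ satisfies \eqref{arith}, because $0<d-b_k<b_l$. By the prime number theorem, there are at least $(d/(3\log d))^{n-1}$ such sequences. The genus \eqref{genus} takes at most $nd^2$ values. For some $g$, the stack $\fH^{d,g}(\PP^n)$ therefore has at least
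$$\frac{d^{\,n-3}}{n\,(3\log d)^{n-1}}$$
connected components. This tends to infinity with $d$.
\end{proof}

\subsection{The plane}

\begin{proof}[Proof of Theorem \ref{main} for $n=2$]
The transverse subschemes of $\PP^2$ form an open subset of $\Hilb^{d,g}(\PP^2)$, which is irreducible or empty \cite{Fo}. We show that this locus is dense in $\fH^{d,g}(\PP^2)$.

Let $Z\subset X_\Gamma$ be a closed point, with a chart as in Theorem \ref{found}(1). An integral point $u\in\kappa^\circ$ defines a family $\cY$ over $R=\kk[[t]]$, whose generic point lies over the open orbit of $U_\kappa$. We take $\Gamma=\Gamma_u$, and write $I_Z=I_E\,I_W$ as in \S\ref{planar}.

If $d>0$, let $f=\sum c_mz^m$ be given by Lemma \ref{plane}. The vertices of $\Gamma$ are integral, so $\varphi$ can be chosen with integer values at the lattice points. Let $\mathcal E\subset\cY$ be the closure of the curve
$$\sum_m c_m\,t^{\varphi(m)}z^m=0.$$
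Its tropicalization is the union of the edges of $\Gamma$, so $\mathcal E$ is proper over $R$. On each chart, dividing the equation by a monomial gives a lift of the equation of $E$. Hence $\mathcal E$ is a relative Cartier divisor with special fiber $E$. If $d=0$, let $\mathcal E=\emptyset$.

Let $\mathcal W\subset\cY$ be the disjoint union of the constant extensions of the subschemes $W\cap X_w$, in the charts of the vertices. The ideal $I_{\mathcal E}I_{\mathcal W}$ defines a subscheme which is flat and proper over $R$, with special fiber $Z$. Since the chart of $\fH^{d,g}(\PP^2)$ is open in the relative Hilbert stack, this subscheme gives an $R$-point of $\fH^{d,g}(\PP^2)$. Its generic point is a transverse subscheme of $\PP^2$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{sections}}

We use the notation of \S\ref{planar}. Thus $\Delta$ is the triangle with vertices $(0,0)$, $(b,0)$ and $(0,a)$, subdivided by $\varphi$ into the polygons $P_w$. After scaling $\varphi$, we may assume that it is integral affine on each $P_w$.

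Consider the monoid of lattice points $(m,h,l)$ in the closed cone over $\{(m,1,l):m\in\Delta,\ l\ge\varphi(m)\}$. Its monoid algebra is normal of dimension four, so it is Cohen--Macaulay by Hochster's theorem \cite{Ho}. Let $G$ be the quotient of this algebra by the monomial $(0,0,1)$, graded by $h$. Then $G$ is a reduced Cohen--Macaulay ring of dimension three. The surface $S=\Proj G$ is the union of the toric surfaces of the $P_w$, and $\cO_S(1)$ is invertible.

The polynomial $f$ of Lemma \ref{plane} is an element of degree one in $G$. It is non-zero on every component of $S$. Hence $G/(f)$ is Cohen--Macaulay of dimension two, and the curve $\bar E=\Proj G/(f)$ satisfies
$$H^0(\bar E,\cO_{\bar E})=\kk.$$

The curve $\bar E$ avoids the torus fixed points of $S$, because the coefficients of $f$ at the vertices of the $P_w$ are non-zero. The complement $S^\circ$ of these points is the two-dimensional expansion attached to the graph of $E$, with its bivalent vertices erased. So $E$ is obtained from $\bar E$ by inserting tubes. A regular function on a tube $Y\times\PP^1$ is pulled back from $Y$. By \eqref{glue}, we obtain $H^0(E,\cO_E)=H^0(\bar E,\cO_{\bar E})=\kk$. In the situation of the second assertion, we obtain in the same way
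$$H^0(E,\cO_E(p))=H^0(\bar E,\cO_{\bar E}(p)).$$

We now construct a section of $\omega_{\bar E}$ which does not vanish at $p$. Let $\partial S\subset S^\circ$ be the divisor corresponding to the boundary of $\Delta$. The surface $S^\circ$ has normal crossings, and the forms $d\log x\wedge d\log y$ on its components have opposite residues along the double curves. They trivialize $\omega_{S^\circ}(\partial S)$. By adjunction,
$$\omega_{\bar E}\cong\cO_S(1)(-\partial S)|_{\bar E}.$$

Let $w_0$ be the root. The point $p$ lies on the divisor of the hypotenuse $\{ai+bj=ab\}$ of $\Delta$, which is a side of $P_{w_0}$ of lattice length one. Choose a triangulation of $P_{w_0}$ into unimodular triangles. The third vertex $m=(i,j)$ of the triangle on the hypotenuse satisfies
$$ai+bj=ab-1.$$
Since $a,b\ge2$, neither $i$ nor $j$ is zero. So $m$ is an interior point of $\Delta$, and the monomial section of $\cO_S(1)$ attached to $m$ vanishes on $\partial S$. On the component of $P_{w_0}$, this section is non-zero and vanishes to order exactly one along the divisor of the hypotenuse. It therefore defines a section of $\omega_{\bar E}$ which is non-zero at $p$.

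By Riemann--Roch and Serre duality on the Gorenstein curve $\bar E$,
\begin{align*}
h^0(\cO_{\bar E}(p))&=\chi(\cO_{\bar E})+1+h^0(\omega_{\bar E}(-p))\\
&=\chi(\cO_{\bar E})+h^0(\omega_{\bar E})=h^0(\cO_{\bar E})=1.
\end{align*}
This completes the proof. \qed

\end{document}
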